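\documentclass[preprint,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{mathrsfs,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cK{\mathcal{K}}
\def\cH{\mathcal{H}}
\def\sA{\mathscr{A}}
\def\bP{\mathbb{P}}
\def\bE{\mathbb{E}}
\def\ep{\epsilon}
\def\lam{\lambda}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{An all-scale entropy law and a third invariant for hyperbolic strange attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The R\'enyi-type entropy $\cH_{m,q}(\rho)$ of $m$-dimensional reconstruction vectors, defined with an exponential kernel of gauge parameter $\rho$, is determined to leading order at all scales.
Okamura conjectured that it is given by Kummer's function of the correlation dimension, the correlation entropy and a third invariant, the correlation concentration.
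For mixing hyperbolic attractors of surfaces and every real order $q$, we prove instead that
$\cH_{m,q}(\rho)\sim m\Phi_q(\rho/m)+\cD_q\ln(1+\rho/m)$ as $m\to\infty$, uniformly in $\rho>0$.
Here $\cD_q$ is the order-$q$ dimension, and $\Phi_q$ is a concave function that rises to the order-$q$ entropy.
The correlation concentration equals one for every weakly mixing system.
Its role passes to the exponent of the power law by which this limit is approached.
For fractal hyperbolic attractors of surfaces and generic observables, this exponent is computed exactly from the multipliers of boundary periodic orbits.
On these attractors, and on the logistic map, no choice of parameters makes Kummer's function asymptotically exact.
\end{abstract}

\maketitle

\section{Introduction}

A chaotic system is usually observed through a single scalar signal.
Delay reconstruction \cite{Takens81} turns the signal into a cloud of vectors, and the distances within the cloud carry information about the attractor.
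Grassberger and Procaccia (GP) showed how the small distances yield the correlation dimension and the correlation entropy \cite{GP83}.
For hyperbolic systems, both quantities and their order-$q$ versions are described rigorously by the thermodynamic formalism \cite{PW97,TV98}.

Less is known about the large distances.
Kraemer et al.\ \cite{Kraemer18} observed that maximum-norm distances drift towards their upper bound as the embedding dimension $m$ grows.
They pointed out the link with extreme value statistics and left the limiting shape for deterministic systems open.
Okamura \cite{Okamura23} proposed to treat all distances at once, through an entropy built from the kernel $e^{-\rho r}$.
That work introduced the limiting mean distance, called the correlation concentration, as a third invariant.
It conjectured that the entropy is given by Kummer's confluent hypergeometric function of the three invariants, and supported the conjecture by curve fitting on six systems.

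The largest distances come from the outer edge of the attractor, which has been studied for other purposes.
Grebogi, Ott and Yorke \cite{GOY86} used a scaling argument to express the critical exponent of a crisis through the multipliers of a periodic orbit.
For the extremes of smooth observables, Holland et al.\ \cite{Holland12} and Lucarini et al.\ \cite{Lucarini14} proposed a tail exponent built from the partial dimensions of the invariant measure.

This paper replaces the hypergeometric model by a proved law whose relative error tends to zero uniformly over all scales.
It also replaces the correlation concentration, which turns out to take the same value on all weakly mixing systems, by an exponent that distinguishes between attractors.
The hypergeometric conjecture is refuted both as an identity and as an asymptotic statement.

In Section~\ref{sec:theory}, we state the macroscopic law (Theorem~\ref{thm:macro}) and the all-scale law (Theorem~\ref{thm:all}).
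In Section~\ref{sec:systems}, their hypotheses are verified for the logistic map and for hyperbolic attractors of surfaces, and the new exponent is computed (Theorem~\ref{thm:surface}).
Section~\ref{sec:discussion} draws the consequences for the earlier conjectures, and Section~\ref{sec:summary} concludes.
The longer proofs are given in the appendices.

\section{Extended entropy and the edge exponent\label{sec:theory}}

\subsection{Microscopic scaling and the hypergeometric model}

Let $T$ be a continuous map of a compact metric space $\sA$, and let $\mu$ be an invariant probability measure with support $\sA$.
For a flow, $T$ is the map over one sampling interval, which we take as the unit of time.
The observable $f$ is continuous and is scaled so that $\min_{\sA}f=0$ and $\max_{\sA}f=1$.
The maximum-norm distance between the reconstruction vectors of $x$ and $y$ is
\begin{equation}
d_m(x,y)=\max_{0\le k<m}|f(T^kx)-f(T^ky)|\,.
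\end{equation}
The hard and the exponential kernel give
\begin{equation}
V_m(x,\ep)=\mu\{y:d_m(x,y)\le\ep\}\,,\qquad
W_m(x,\rho)=\int e^{-\rho d_m(x,y)}\,d\mu(y)\,.
\end{equation}
For a positive function $Z$ and $q\in\mathbb{R}$, put $\langle Z\rangle_q=(\int Z^{q-1}d\mu)^{1/(q-1)}$, read as the geometric mean at $q=1$.
This mean is homogeneous in $Z$ and non-decreasing in both $Z$ and $q$.
The extended entropy of Ref.~\cite{Okamura23} is
\begin{equation}
\cH_{m,q}(\rho)=-\ln\langle W_m(\cdot,\rho)\rangle_q\,.
\end{equation}
With $\bP=\mu\times\mu$, we also write
\begin{equation}
C_m(\ep)=\bP(d_m\le\ep)\,,\qquad p(s)=\bP(d_1>1-s)\,,\qquad \cA_m=\int d_m\,d\bP\,.
\end{equation}
The correlation concentration is $\cA^*=\lim_{m\to\infty}\cA_m$.
Throughout, $X\sim Y$ means that $X/Y\to1$, and $X\asymp Y$ means that $X/Y$ lies between two positive constants.
The positive constants $c$ and $C$ may change from line to line.

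We say that the \textit{GP law of order $q$} holds, with dimension $\cD_q>0$ and entropy $\cK_q>0$, if
\begin{equation}\label{GP}
-\ln\langle V_m(\cdot,\ep)\rangle_q=\cK_qm+\cD_q\ln(1/\ep)+o\big(m+\ln(1/\ep)\big)
\end{equation}
as $m\to\infty$ and $\ep\to0$ jointly, at arbitrary relative rates.

The hypergeometric model has the form
\begin{equation}\label{model}
\widetilde\cH_m(\rho)=-\ln\M(a_m,a_m+b_m;-c_m\rho)=-\ln\bE\,e^{-\rho Y_m}\,,
\end{equation}
where $\M$ is Kummer's function, $a_m,b_m,c_m>0$, and $Y_m/c_m$ has the $\mathrm{Beta}(a_m,b_m)$ distribution.
For $q=2$, the conjecture of Ref.~\cite{Okamura23} takes $a_m=\cD_2$, $b_m=\cD_2e^{-\cK_2m}$ and $c_m=\cA^*$.
For other $q>1$, the three invariants are rescaled by powers of $q-1$.
Two elementary facts show that the model needs revision.

\begin{prop}\label{prop:general}
(a) If $\cH_{m,2}=\widetilde\cH_m$ for two values of $m$, then $b_m$ is the same for both.
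Hence the conjectured formula is not an identity for any system with $\cK_2>0$.

(b) If $\mu$ is weakly mixing, then $\cA^*=1$, and $\cH_{m,q}(\rho)\to\rho$ as $m\to\infty$ for all fixed $q$ and $\rho$.
\end{prop}

\begin{proof}
(a) By uniqueness of Laplace transforms, $d_m$ has the law of $Y_m$.
The essential supremum of $d_m$ is $1$, so $c_m=1$ and $\bP(d_m>1-s)\asymp s^{b_m}$ as $s\to0$.
Invariance gives $p(s)\le\bP(d_m>1-s)\le mp(s)$.
Thus $b_m=\lim_{s\to0}\ln p(s)/\ln s$, which does not involve $m$.

(b) The map $T\times T$ is ergodic, and $p(s)>0$ for all $s>0$.
Almost every pair therefore visits each set $\{d_1>1-s\}$, so $d_m\to1$ almost surely.
Both claims follow by bounded convergence.
\end{proof}

By part (b), the information at large $m$ lies in the rate at which $d_m$ approaches $1$, and in gauge parameters that grow with $m$.

\subsection{Macroscopic scaling via the edge of the attractor}

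We say that the system has a \textit{Gibbs coding} if the following objects exist:
a topologically mixing two-sided subshift of finite type $(\Sigma,\sigma)$;
a Gibbs measure $\nu$ for a H\"older potential $\varphi$ with pressure $P(\varphi)=0$;
and a continuous surjection $\pi:\Sigma\to\sA$ such that $\pi\circ\sigma=T\circ\pi$, $\pi_*\nu=\mu$ and $f\circ\pi$ is H\"older.
Every mixing hyperbolic attractor of a $C^2$ diffeomorphism, in any dimension, has such a coding for its Sinai--Ruelle--Bowen (SRB) measure and any H\"older observable \cite{Bowen75}.

Put $U_+(s)=\{f>1-s\}$ and $U_-(s)=\{f<s\}$.
We say that the system has a \textit{regular edge} if there are $\alpha_\pm,\eta>0$ and $\theta\in(0,1)$ such that, for small $s$ and $t$:
\begin{enumerate}
\item[(E1)] $\mu(U_\pm(s))\asymp s^{\alpha_\pm}$, and $\mu(U_-(s+t))-\mu(U_-(s))\le Ct^\eta$;
\item[(E2)] $\mu(U\cap T^{-j}U')\le C(\theta^j+s^\eta)\mu(U)$ for all $j\ge1$ and $U,U'\in\{U_+(s),U_-(s)\}$;
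\item[(E3)] $d_1(x,y)=1$ implies $d_1(T^jx,T^jy)<1$ for all $j\ge1$.
\end{enumerate}
We then call $\gamma=\alpha_++\alpha_-$ the \textit{edge exponent}.

\begin{thm}\label{thm:macro}
Suppose that the system has a Gibbs coding and a regular edge.
Then $p(s)\asymp s^\gamma$, and
\begin{equation}\label{survival}
-\ln C_m(1-s)\sim m\,p(s)\quad\text{as } s\to0,\ \text{uniformly in } m\ge1\,.
\end{equation}
As $m\to\infty$,
\begin{equation}\label{power}
1-\cA_m\sim\int_0^1e^{-mp(s)}\,ds\asymp m^{-1/\gamma}\,.
\end{equation}
If moreover $p(s)\sim p_0s^\gamma$, then $\bP\big((p_0m)^{1/\gamma}(1-d_m)\ge t\big)\to e^{-t^\gamma}$ for all $t>0$.
\end{thm}

The proof is given in Appendix~\ref{app:macro}.
Equation~(\ref{survival}) is a small-hole estimate of the kind developed in Refs.~\cite{Abadi04,KL09,FFT15}, applied here to pairs of orbits.
The last statement is the Weibull shape that Ref.~\cite{Kraemer18} anticipated from independent data.
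The convergence in Eq.~(\ref{power}) is algebraic, whereas the hypergeometric model gives $\cA_m=\cA^*/(1+e^{-\cK_2m})$.
The edge exponent is recovered from the mean distances alone, as $\gamma=-\lim_{m\to\infty}\ln m/\ln(1-\cA_m)$.

\subsection{A single law joining the two scales}

The crossover between the two regimes takes place where $\rho$ is of order $m$.

\begin{thm}\label{thm:all}
Suppose that the system has a Gibbs coding, and let $q\in\mathbb{R}$.

(a) For each $\lam\ge0$, the limit
\begin{equation}
\Phi_q(\lam)=\lim_{m\to\infty}\cH_{m,q}(\lam m)/m
\end{equation}
exists.
It is concave and non-decreasing, and $\Phi_q(\lam)\sim\lam$ as $\lam\to0$.
For every $\lam_0>0$, we have $\cH_{m,q}(\rho)\sim m\Phi_q(\rho/m)$ as $m\to\infty$, uniformly in $0<\rho\le\lam_0m$.

(b) If the GP law of order $q$ holds, then $\Phi_q(\lam)\to\cK_q$ as $\lam\to\infty$, and
\begin{equation}\label{main}
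\lim_{m\to\infty}\ \sup_{\rho>0}\ \left|\frac{\cH_{m,q}(\rho)}{m\Phi_q(\rho/m)+\cD_q\ln(1+\rho/m)}-1\right|=0\,.
\end{equation}

(c) If the edge is regular with $\gamma>1$, and $q>1$, then
\begin{equation}\label{bend}
\lam-\Phi_q(\lam)\asymp\lam^{\gamma/(\gamma-1)}\quad\text{as }\lam\to0\,.
\end{equation}

(d) For $q=2$,
\begin{equation}\label{variational}
\Phi_2(\lam)=\inf_\kappa\Big\{\lam\|d_1\|_{L^\infty(\kappa)}-h(\kappa)-\int\big[\varphi(\omega)+\varphi(\omega')\big]\,d\kappa(\omega,\omega')\Big\}\,.
\end{equation}
Here $\kappa$ runs over the $\sigma\times\sigma$-invariant probability measures on $\Sigma\times\Sigma$, $h(\kappa)$ is the Kolmogorov--Sinai entropy, and $d_1$ is lifted by $\pi$.
\end{thm}

The proof is given in Appendix~\ref{app:all}.
Each of the three characteristics controls one feature of Eq.~(\ref{main}).
The dimension is the coefficient of the logarithm, the entropy is the height at which $\Phi_q$ saturates, and the edge exponent governs how $\Phi_q$ leaves its tangent at the origin.
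Equation~(\ref{variational}) describes a trade-off.
A pair of orbits pays $\lam$ times its largest separation, and it pays an escape rate for keeping that separation small.

\section{Application to chaotic systems\label{sec:systems}}

\subsection{Logistic map}

\begin{prop}\label{prop:logistic}
Let $T(x)=4x(1-x)$, $f(x)=x$ and $d\mu=dx/(\pi\sqrt{x(1-x)})$.
Then Eq.~(\ref{main}) holds for $q=2$ with $\cD_2=1$ and $\cK_2=\ln2$.
The edge is regular with $\gamma=1$, and
\begin{equation}\label{logistic}
1-\cA_m\sim\frac{\pi}{2m}\,,\qquad \Phi_2(\lam)<\lam\quad\text{for all }\lam>\frac{2}{\pi}\,.
\end{equation}
\end{prop}

\begin{proof}
The substitution $x=\sin^2(\pi u/2)$ turns $T$ into the tent map and $\mu$ into Lebesgue measure.
The itineraries of the tent map provide a Gibbs coding by the uniform Bernoulli measure, with the negative coordinates ignored.

In the variable $u$, the sets $U_\pm(s)$ are intervals of a common length $w\asymp\sqrt s$.
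Any $x$-interval of length $t$ has measure at most $C\sqrt t$.
This gives (E1).
The set $T^{-j}U'$ has measure $2^{-j}w$ in each of the $2^j$ laps of $T^j$, and $U$ meets at most $2^jw+2$ laps.
This gives (E2).
The pairs $(1,0)$ and $(0,1)$ map to the fixed pair $(0,0)$, which gives (E3).
Furthermore,
\[
p(s)\sim\frac{2}{\pi^2}\iint_{a,b>0,\ a+b<s}\frac{da\,db}{\sqrt{ab}}=\frac{2s}{\pi}\,.
\]
The first claim in Eq.~(\ref{logistic}) now follows from Eq.~(\ref{power}).
For the second, $e^{-\cH_{m,2}(\rho)}\ge e^{-\rho(1-s)}C_m(1-s)$ and Eq.~(\ref{survival}) give $\Phi_2(\lam)\le\lam-s(\lam-2/\pi-o(1))$ as $s\to0$.

It remains to check Eq.~(\ref{GP}).
The function $T^kx$ is $2^{k+1}$-Lipschitz in $u$, so $C_m(\ep)\ge c\,\ep2^{-m}$.
If $d_m(x,y)\le\ep$, the itineraries of $x$ and $y$ can differ at a time $k<m$ only when $|T^kx-\frac12|\le\ep$.
After such a time, $T^{k+1}x\ge1-4\ep^2$ and $T^{k+2+i}x\le4^{i+2}\ep^2$.
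Such times are therefore at least $N(\ep)$ apart, where $N(\ep)\to\infty$ as $\ep\to0$.
Hence $y$ lies in one of at most $2^{m/N+1}$ laps of $T^{m-1}$.
On each lap, $T^{m-1}$ multiplies $\mu$ by $2^{m-1}$.
It follows that $V_m(x,\ep)\le2^{m/N+2-m}V_1(T^{m-1}x,\ep)$, and so $C_m(\ep)\le2^{m/N+2-m}C_1(\ep)$.
The density of $\mu$ lies in $L^r$ for all $r<2$.
By Young's convolution inequality, the density of $x-y$ lies in $L^r$ for all finite $r$.
H\"older's inequality then gives $C_1(\ep)\le\ep^{1-o(1)}$.
\end{proof}

\subsection{Hyperbolic attractors of surfaces}

Let $T$ be a $C^2$ diffeomorphism of a closed surface.
Let $\sA$ be a topologically mixing hyperbolic attractor with one-dimensional stable and unstable directions $E^s$ and $E^u$, and let $\mu$ be its SRB measure.
The Plykin and derived-from-Anosov (DA) attractors are examples \cite{KH95}, and both are nowhere dense.

A point $z\in\sA$ is a \textit{boundary point} if, along the stable manifold of $z$, the attractor accumulates at $z$ from one side only.
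A theorem of Newhouse and Palis states that the boundary points form the unstable manifolds of finitely many periodic points \cite{NP73}.
For such a boundary periodic point $\zeta$, with unstable and stable multipliers $\Lambda_u$ and $\Lambda_s$, put
\begin{equation}\label{alpha}
\alpha(\zeta)=\frac12+\frac{\ln|\Lambda_u|}{\ln(1/|\Lambda_s|)}\,.
\end{equation}
This expression is the crisis exponent for a heteroclinic tangency found in Ref.~\cite{GOY86}.
The scaling argument of that paper is the idea behind our verification of (E1).

We call a $C^2$ observable \textit{non-degenerate} if the following conditions hold.
Its maximum and minimum on $\sA$ are attained at unique points $z_+$ and $z_-$, which are not periodic.
At both points, neither $df$ nor the second derivative of $f$ along the unstable manifold vanishes.

\begin{thm}\label{thm:surface}
(a) Suppose that $f$ is Lipschitz and that $d_{m_0}\ge c\,\dist$ on $\sA$ for some $m_0$.
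Then Eqs.~(\ref{GP}) and (\ref{main}) hold for every $q\in\mathbb{R}$.

(b) If $\sA$ is nowhere dense, the non-degenerate observables are open and dense in $C^2$.

(c) For a non-degenerate observable, $z_\pm$ lie on the unstable manifolds of boundary periodic points $\zeta_\pm$.
The edge is regular, with $\alpha_\pm=\alpha(\zeta_\pm)$, and so
\begin{equation}\label{gamma}
\gamma=\alpha(\zeta_+)+\alpha(\zeta_-)>1\,.
\end{equation}
This value is unchanged by $C^2$-small perturbations of $f$.
\end{thm}

The proof is given in Appendix~\ref{app:surface}.
The hypothesis in (a) is the usual reconstruction assumption.
It holds whenever the delay map is a smooth embedding, which is the case for generic pairs $(T,f)$ \cite{Takens81}.

Multipliers are preserved by smooth changes of coordinates.
The finite set of sums $\alpha(\zeta)+\alpha(\zeta')$ is therefore an invariant of the attractor, and every non-degenerate observable measures one of its elements.
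If all boundary orbits have the same $\alpha$, then $\gamma$ is the same for all such observables.

\subsection{H\'enon map and Lorenz flow}

These systems are not uniformly hyperbolic, and we apply only Proposition~\ref{prop:general} to them.
The SRB measure of the Lorenz flow at the classical parameters is mixing \cite{AM16}.
Hence $\cA^*=1$ for every continuous observable and every sampling interval.
The same holds for the H\'enon maps of Benedicks and Young, whose SRB measures are Bernoulli \cite{BY93}.
The H\'enon parameters $(1.4,0.3)$ are not covered by that theorem.
The values $0.690$ (Lorenz) and $0.83$ (logistic) reported in Ref.~\cite{Okamura23} are thus fit parameters for a finite range of $m$, and the true limit is $1$ in both cases.

\section{Discussion: Limits of the hypergeometric description\label{sec:discussion}}

Proposition~\ref{prop:general} leaves open whether Kummer's function becomes accurate at large $m$, perhaps with its parameters refitted for each $m$.
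Reference~\cite{Okamura23} also proposed a more flexible model.
In it, $Y_m$ is a mixture, over a label $\iota$, of $\mathrm{Beta}(a(\iota),b_m(\iota))$ variables multiplied by scales $\xi(\iota)\in(0,1]$.
The weights, the scales and $a(\iota)$ do not depend on $m$.
We consider such mixtures with $a(\iota)$ bounded, which includes all finite mixtures.

\begin{prop}\label{prop:nogo}
Suppose that the system has a Gibbs coding.
Let $\widetilde\cH_m(\rho)=-\ln\bE\,e^{-\rho Y_m}$, where $Y_m$ is either as in Eq.~(\ref{model}), with arbitrary positive $a_m,b_m,c_m$, or a mixture as above.
If $\widetilde\cH_m(\rho)/\cH_{m,q}(\rho)\to1$ uniformly in $\rho>0$, then $\Phi_q(\lam)=\min(\lam,k)$ for some $k\in(0,\infty]$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:general}(b), $\bE\,e^{-\rho Y_m}\to e^{-\rho}$ for each $\rho$, so $Y_m\to1$ in probability.
This forces $\liminf c_m\ge1$ in the first case, and $\xi=1$ almost surely in the second.
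In the first case $a_m$ is also bounded.
Indeed, $\widetilde\cH_m(\rho)\sim a_m\ln\rho$ as $\rho\to\infty$, while Eq.~(\ref{sandwich}) below and the bound preceding it give $\cH_{m,q}(\rho)\le1+L(m+\ln\rho)$ for large $\rho$.

Let $X$ be a $\mathrm{Beta}(a,b)$ variable and let $0<r<r'<1$.
For $t\le r$ we have $(1-tr'/r)^{b-1}\le(1-t)^{b-1}/(1-r')$.
Rescaling the beta integral therefore gives
\[
\Pr(X\le r')\le\frac{(r'/r)^a}{1-r'}\,\Pr(X\le r)\,.
\]
In both cases, then, $\Pr(Y_m\le r)\asymp\Pr(Y_m\le r')$ as $m\to\infty$.
Along a subsequence, $-m^{-1}\ln\Pr(Y_m\le r)$ tends to a limit $k\in[0,\infty]$ that is the same for all $r\in(0,1)$.
For $0<r<1<R$,
\[
\max\big\{e^{-\rho r}\Pr(Y_m\le r),\,e^{-\rho R}\Pr(Y_m\le R)\big\}\le\bE\,e^{-\rho Y_m}\le e^{-\rho r}+\Pr(Y_m\le r)\,.
\]
Put $\rho=\lam m$ and pass to exponential rates.
Letting $r\to0$ and $R\to1$ on the left, and $r\to1$ on the right, gives $\Phi_q(\lam)=\min(\lam,k)$.
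Finally, $k>0$ by Theorem~\ref{thm:all}(a).
\end{proof}

This necessary condition fails in both classes of examples.
For a surface attractor with a non-degenerate observable, Eqs.~(\ref{bend}) and (\ref{gamma}) show that $\Phi_q$ is not linear near the origin.
\textit{Both models therefore have a relative error that does not vanish as $m\to\infty$, for every $q>1$ and every choice of parameters.}
For the logistic map with $q=2$, the condition would give $\Phi_2(\lam)=\min(\lam,\ln2)$.
This contradicts Eq.~(\ref{logistic}), because $2/\pi<\ln2$.
The hypergeometric curve can still be a good fit over a finite window of $m$ and $\rho$.

Theorem~\ref{thm:surface} also bears on extreme value theory.
For a surface map, the formula proposed in Refs.~\cite{Holland12,Lucarini14} reads $\alpha_+=\frac12+d_s$, where $d_s\le1$ is the stable dimension of $\mu$.
Both papers allow for exceptional configurations.
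The theorem shows that a generic extremal point lies on a boundary leaf, so it is not typical for $\mu$, and the formula can fail for an open and dense set of observables.

For an example, take the standard DA map \cite{KH95}.
It preserves a linear foliation of the torus, expands transversally by a constant $\Lambda>1$, and contracts the leaves near the attractor.
Its boundary periodic points are two fixed saddles.
Deform the map along the leaves, in small neighbourhoods of the saddles, until their stable multipliers exceed $1/\Lambda$.
Keep the saddles fixed, and keep the derivative along the leaves in $(0,1)$ there.
The Jacobian stays triangular, with one expanding and one contracting diagonal entry.
The attractor thus stays hyperbolic and, by structural stability, keeps its topological type.
For the final map, every non-degenerate observable has $\alpha_+>\frac32\ge\frac12+d_s$.

\section{Summary and conclusions\label{sec:summary}}

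The extended entropy of reconstruction vectors was determined to leading order, uniformly in the gauge parameter.
The resulting law, Eq.~(\ref{main}), was proved for every system with a Gibbs coding that obeys the GP law.
This class was shown to include mixing hyperbolic attractors of surfaces at every real order, and the logistic map at order two.
The hypergeometric conjecture was shown to fail as an identity whenever $\cK_2>0$.
It was also shown to fail asymptotically for the logistic map and for generic observables on fractal hyperbolic attractors of surfaces.

The correlation concentration was found to equal one under weak mixing.
The edge exponent, defined by $1-\cA_m\asymp m^{-1/\gamma}$, was put in its place and expressed through periodic orbits by Eqs.~(\ref{alpha}) and (\ref{gamma}).

These results concern exact invariant measures at large $m$, and no finite-sample or noise analysis was attempted.
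The profile $\Phi_q$ depends on the observable, and it was characterised by a limit and a variational formula rather than in closed form.
Extending Theorems~\ref{thm:macro}--\ref{thm:surface} to the H\'enon and Lorenz attractors remains open.

\appendix

\section{Proof of Theorem~\ref{thm:macro}\label{app:macro}}

In this appendix and the next, sets and functions are lifted to $\Sigma$ or $\Sigma\times\Sigma$, and $S=\sigma\times\sigma$.
Both $\nu$ and $\bP=\nu\times\nu$ are Gibbs measures on mixing subshifts, so they are exponentially $\psi$-mixing \cite{Bowen75}.
That is, there is $\vartheta<1$ such that
\begin{equation}\label{psi}
|\bP(E\cap E')-\bP(E)\bP(E')|\le C\vartheta^g\,\bP(E)\bP(E')
\end{equation}
whenever $E$ depends on the coordinates $\le k$ and $E'$ on the coordinates $\ge k+g$, with $g\ge1$.
The same holds for $\nu$, and for non-negative functions in place of events.

\textit{Reduction to cylinders.}
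Let $H(s)=\{d_1>1-s\}$.
Then
\[
U_+(s/2)\times U_-(s/2)\subset H(s)\subset\big(U_+(s)\times U_-(s)\big)\cup\big(U_-(s)\times U_+(s)\big)\,.
\]
Conditions (E1) and (E2) give $p(s)\asymp s^\gamma$ and
\begin{equation}\label{returns}
\bP\big(H(s)\cap S^{-j}H(s)\big)\le C(\theta^j+s^\eta)\,p(s)\,.
\end{equation}
Fubini's theorem and (E1) give $p(s+t)-p(s)\le Ct^\eta$.
Take $t=s^\beta$ with $\beta>\max(1,\gamma/\eta)$, so that $p(s\pm t)\sim p(s)$.
By H\"older continuity, there is $\ell=O(\ln(1/s))$ such that $d_1$ varies by at most $t$ on each cylinder over the coordinates $[-\ell,\ell]$.
Let $A$ be either the union of those cylinders contained in $H(s)$, or the union of those that meet $H(s)$.
In both cases $H(s-t)\subset A\subset H(s+t)$, so $p_A=\bP(A)\sim p(s)$.
The quantity $C_m(1-s)$ is the probability of avoiding $H(s)$ at times $0,\dots,m-1$.
It lies between the corresponding probabilities for the two choices of $A$.

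Put $g=\lceil\ln(1/s)\rceil$, $N=2\ell+g$ and $\psi=C\vartheta^g$.
As $s\to0$, we have $\psi\to0$, $Np_A\to0$ and
\begin{equation}\label{short}
\sum_{j=1}^N\bP(A\cap S^{-j}A)=o(p_A)\,.
\end{equation}
To see Eq.~(\ref{short}), fix $J$.
By (E3) and compactness, the terms with $j\le J$ vanish for small $s$.
Since $A\subset H(2s)$, Eq.~(\ref{returns}) bounds the rest by $C(\theta^J+Ns^\eta)p_A$.
Now let $s\to0$ and then $J\to\infty$.

\textit{The escape probability per step.}
Let $E_k=S^{-k}A$ and $G_k=\bigcap_{0\le j<k}E_j^c$, with $G_k$ the whole space for $k\le0$.
Put $Q_k=\bP(G_k)$ and $h_k=\bP(E_k\mid G_k)$, so that $Q_{k+1}=(1-h_k)Q_k$.
We bound $h_k$ by the induction used in the Lov\'asz local lemma \cite{EL75}.
Suppose that $h_j\le2p_A$ for $0\le j<k$.
Then $Q_k\le Q_{k-N}\le Q_{k-2N}\le(1-2p_A)^{-2N}Q_k=(1+o(1))Q_k$.
By Eq.~(\ref{psi}),
\[
h_kQ_k\le\bP(G_{k-N}\cap E_k)\le(1+\psi)Q_{k-N}\,p_A\,.
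\]
Thus $h_k\le(1+o(1))p_A\le2p_A$ for small $s$, and the induction closes.

Conversely, a point of $G_{k-N}\cap E_k$ outside $G_k$ lies in $G_{k-2N}\cap E_{k-j}\cap E_k$ for some $1\le j\le N$.
Hence
\[
h_kQ_k\ge(1-\psi)Q_{k-N}\,p_A-(1+\psi)Q_{k-2N}\sum_{j=1}^N\bP(A\cap S^{-j}A)\,.
\]
By Eq.~(\ref{short}), $h_k\sim p_A$ uniformly in $k$.
Summing $-\ln(1-h_k)$ over $k<m$ proves Eq.~(\ref{survival}).

\textit{Consequences.}
Equation~(\ref{survival}) and monotonicity in $s$ give
\begin{equation}\label{global}
C_m(1-s)\le e^{-cms^\gamma}\qquad(0<s\le1,\ m\ge1)\,.
\end{equation}
We have $1-\cA_m=\int_0^1C_m(1-s)\,ds$.
Given $\delta\in(0,\frac12)$, the integrand lies between $e^{-(1+\delta)mp(s)}$ and $e^{-(1-\delta)mp(s)}$ for $s\le s_0(\delta)$.
The integrals of these bounds differ by at most $2\delta\int_0^1mp\,e^{-mp/2}\,ds\le C\delta m^{-1/\gamma}$.
The range $s>s_0$ contributes an exponentially small amount to both $1-\cA_m$ and $\int_0^1e^{-mp}\,ds$, and the latter is $\asymp m^{-1/\gamma}$.
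This proves Eq.~(\ref{power}).
The Weibull limit is Eq.~(\ref{survival}) at $s=t(p_0m)^{-1/\gamma}$.

\section{Proof of Theorem~\ref{thm:all}\label{app:all}}

Since $0\le d_m\le1$, the function $\cH_{m,q}$ is non-decreasing and $1$-Lipschitz in $\rho$, and $0\le\cH_{m,q}(\rho)\le\rho$.
It is non-increasing in $q$.
Together with Jensen's inequality applied to $W_m^{q-1}$, this shows that for $q>1$,
\begin{equation}\label{jensen}
\cH_{m,q}(\rho)\ \text{ lies between }\ \cH_{m,2}(\rho)\ \text{ and }\ \frac{\cH_{m,2}((q-1)\rho)}{q-1}\,.
\end{equation}

\textit{Existence and concavity.}
Changing $f$ by $\delta$ in the uniform norm changes $\cH_{m,q}(\lam m)/m$ by at most $2\lam\delta$.
It therefore suffices to treat functions $f:\Sigma\to[0,1]$ that depend only on the coordinates $[-\ell,\ell]$.
Fix $g>2\ell$ with $C\vartheta^{g-2\ell}\le\frac12$.
A maximum dominates any weighted mean, so
\[
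(\rho+\rho')\,d_{m+g+n}\ge\rho\,d_m+\rho'\,d_n\circ S^{m+g}\,.
\]
Applying Eq.~(\ref{psi}) in the variable $y$ gives
\[
W_{m+g+n}(x,\rho+\rho')\le\tfrac32\,W_m(x,\rho)\,W_n(\sigma^{m+g}x,\rho')\,.
\]
Now apply Eq.~(\ref{psi}) in the variable $x$.
The mean $\langle\cdot\rangle_q$ of the last product is at most $2^{1/|q-1|}$ times the product of the means.
At $q=1$ it equals that product.
Therefore
\begin{equation}\label{super}
\cH_{m+g+n,q}(\rho+\rho')\ge\cH_{m,q}(\rho)+\cH_{n,q}(\rho')-C_0\,,
\end{equation}
where $C_0$ depends only on $q$.
The sequence $\cH_{m-g,q}(\lam m)-C_0$, for $m>g$, is thus superadditive and at most $\lam m$.
Fekete's lemma and the Lipschitz bound show that $\Phi_q(\lam)$ exists.
Taking $n=m$, $\rho=\lam m$ and $\rho'=\lam'm$ in Eq.~(\ref{super}) gives midpoint concavity, and $\Phi_q$ is continuous.

\textit{Uniformity in (a).}
Fix $s\in(0,1)$.
The open set $H(s)$ contains a cylinder.
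Testing for visits to this cylinder at the multiples of a large integer, and using Eq.~(\ref{psi}), gives $C_m(1-s)\le Ce^{-cm}$ with constants depending on $s$.
Pointwise,
\[
e^{-\rho d_m}\le e^{-\rho(1-s)}\big[1+(e^\rho-1)\mathbf{1}_{\{d_m\le1-s\}}\big]\,.
\]
Since $e^\rho-1\le\rho e^\rho$, it follows that
\[
1\ge\cH_{m,2}(\rho)/\rho\ge1-s-Ce^{-cm/2}\qquad(0<\rho\le cm/2)\,.
\]
The same bound holds for $q<2$ by monotonicity.
By Eq.~(\ref{jensen}), it holds for $q>2$ in the range $\rho\le cm/(2q-2)$.
So there is $\lam_1>0$ such that both $\cH_{m,q}(\rho)/\rho$ and $m\Phi_q(\rho/m)/\rho$ lie in $[1-2s,1]$ for $\rho\le\lam_1m$ and large $m$.
In particular, $\Phi_q(\lam)\sim\lam$, and $\Phi_q>0$ on $(0,\infty)$.
On $[\lam_1,\lam_0]$, the $1$-Lipschitz functions $\cH_{m,q}(\lam m)/m$ converge uniformly.
As $s$ is arbitrary, (a) follows.

\textit{Part (b).}
The set $\{y:d_m(x,y)\le\ep\}$ contains a cylinder of length $m+O(\ln(1/\ep))$.
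By the Gibbs property, there is $L\ge1$ such that $V_m(x,\ep)\ge e^{-L(m+\ln(1/\ep))}$ for all $x$ and all $\ep\le\frac12$.
For $\rho\ge2$, put $\ep_*=L(m+\ln\rho)/\rho\ge1/\rho$.
Then $e^{-\rho\ep_*}\le V_m(x,1/\rho)\le V_m(x,\ep_*)$.
Splitting the integral that defines $W_m$ at $d_m=\ep_*$ gives
\begin{equation}\label{sandwich}
e^{-1}V_m(x,1/\rho)\le W_m(x,\rho)\le2V_m(x,\ep_*)\,.
\end{equation}
The radius $\ep_*$ is small when $\rho/m$ is large.
Also, $\ln(1/\ep_*)=\ln\rho+o(m+\ln\rho)$ as $m\to\infty$.
Take the mean $\langle\cdot\rangle_q$ in Eq.~(\ref{sandwich}) and use Eq.~(\ref{GP}).
For each $\delta>0$, we obtain $\lam_0\ge2$ such that
\begin{equation}\label{micro}
|\cH_{m,q}(\rho)-\cK_qm-\cD_q\ln\rho|\le\delta(m+\ln\rho)\qquad(\rho\ge\lam_0m,\ m\text{ large})\,.
\end{equation}
In particular, $|\Phi_q(\lam)-\cK_q|\le\delta$ for $\lam\ge\lam_0$.

For $\rho\ge\lam_0m$, the denominator in Eq.~(\ref{main}) therefore differs from $\cK_qm+\cD_q\ln\rho$ by at most $\delta m+O(\ln m)$.
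By Eq.~(\ref{micro}), the relative error in this range is at most $C\delta+o(1)$.
For $\rho\le\lam_0m$, concavity gives $m\Phi_q(\rho/m)\ge\rho\,\Phi_q(\lam_0)/\lam_0$, whereas the logarithmic term is at most $\cD_q\rho/m$.
That term is thus negligible, and (a) applies.
Letting $\delta\to0$ proves Eq.~(\ref{main}).

\textit{Part (c).}
For any $s\in(0,1)$,
\[
e^{\rho s}C_m(1-s)\le e^{\rho-\cH_{m,2}(\rho)}=1+\rho\int_0^1e^{\rho t}C_m(1-t)\,dt\,.
\]
Put $\rho=\lam m$, and use Eq.~(\ref{survival}) on the left and Eq.~(\ref{global}) on the right.
For some $s_0>0$, this gives
\[
\sup_{0<s\le s_0}(\lam s-Cs^\gamma)\le\lam-\Phi_2(\lam)\le\sup_{t\ge0}(\lam t-ct^\gamma)\,.
\]
For $\gamma>1$ and small $\lam$, both suprema are constant multiples of $\lam^{\gamma/(\gamma-1)}$.
Equation~(\ref{jensen}) extends the result to all $q>1$.

\textit{Part (d).}
Changing $f$ by $\delta$ changes each side of Eq.~(\ref{variational}) by at most $2\lam\delta$.
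We may thus again assume that $f$ depends on finitely many coordinates.
Then $d_1$ takes finitely many values $r$, and $e^{-\cH_{m,2}(\rho)}\asymp\max_re^{-\rho r}C_m(r)$.
The event $\{d_m\le r\}$ excludes a finite list of words, so it is described by paths in a finite graph.
After a bounded number of steps is deleted at each end, any such path extends to a bi-infinite one.
By the Gibbs property, $m^{-1}\ln C_m(r)$ therefore tends to the pressure of $\varphi(\omega)+\varphi(\omega')$ on the subshift where $d_1\circ S^k\le r$ for all $k$.
By the variational principle \cite{Bowen75}, this pressure is the supremum of $h(\kappa)+\int[\varphi(\omega)+\varphi(\omega')]\,d\kappa$ over invariant $\kappa$ with $\|d_1\|_{L^\infty(\kappa)}\le r$.
Optimising over $r$ gives Eq.~(\ref{variational}).

\section{Proof of Theorem~\ref{thm:surface}\label{app:surface}}

\textit{The measure of a rectangle.}
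For $k\in\mathbb{Z}$, let $J^u_k(x)$ and $J^s_k(x)$ be the norms of $DT^k$ on $E^u(x)$ and $E^s(x)$.
The SRB measure is the Gibbs state of $\varphi=-\ln J^u_1$.
For $y\in\sA$ near $x$, let $\bar y$ be the point where $W^u_{\rm loc}(x)$ meets $W^s_{\rm loc}(y)$.
Put $u=\dist(x,\bar y)$ and $v=\dist(\bar y,y)$, and define
\begin{align*}
R(x;u_0,v_0)&=\{y\in\sA:u\le u_0,\ v\le v_0\}\,,\\
B_{l,n}(x,\delta)&=\{y\in\sA:\dist(T^kx,T^ky)\le\delta\ \text{ for }-l\le k\le n\}\,.
\end{align*}
We use the Gibbs property and bounded distortion in the following standard forms \cite{Bowen75,KH95}.
For each small fixed $\delta$, uniformly in $x\in\sA$ and $l,n\ge0$,
\begin{equation}\label{gibbs}
\mu(B_{l,n}(x,\delta))\asymp J^u_{-l}(x)/J^u_n(x)\,.
\end{equation}
For $y\in B_{l,n}(x,\delta)$ and $-l\le k\le n$,
\begin{equation}\label{distortion}
J^{u,s}_k(y)\asymp J^{u,s}_k(x)\,,\qquad\dist(T^kx,T^ky)\asymp uJ^u_k(x)+vJ^s_k(x)\,.
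\end{equation}
Equation~(\ref{distortion}) implies
\[
R\big(x;c/J^u_n(x),c/J^s_{-l}(x)\big)\subset B_{l,n}(x,\delta)\subset R\big(x;C/J^u_n(x),C/J^s_{-l}(x)\big)\,.
\]
The second inclusion follows from the cases $k=n$ and $k=-l$.
The first follows by induction on $|k|$: for small $c$, the distance at time $k$ is so small that the distance one step further is still at most $\delta$.

Let $l(x,v_0)$ be the least $l$ with $J^s_{-l}(x)\ge1/v_0$.
Multiplying $u_0$ or $v_0$ by a constant changes the matching times $n$ and $l$ by a bounded amount.
Hence, for small $u_0$ and $v_0$,
\begin{equation}\label{rectangle}
\mu(R(x;u_0,v_0))\asymp u_0\,J^u_{-l(x,v_0)}(x)\,.
\end{equation}

\textit{Part (a).}
For $m\ge m_0$, the hypothesis and the Lipschitz continuity of $T$ and $f$ give $d_m(x,y)\asymp\max_{0\le k\le m}\dist(T^kx,T^ky)$, uniformly in $m$.
By Eq.~(\ref{distortion}) and the inclusions above, this is $\asymp uJ^u_m(x)+v$ whenever either quantity is small.
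Equation~(\ref{rectangle}) then gives
\[
V_m(x,\ep)\asymp\ep\,J^u_{-l(x,\ep)}(x)/J^u_m(x)\,.
\]
The rest is the usual pressure computation \cite{PW97,TV98}, carried out jointly in $m$ and $\ep$.

For $\omega\in\Sigma$, let $w^+=\omega_0\cdots\omega_m$.
Let $w^-=\omega_{-l}\cdots\omega_0$ be the shortest past word on whose cylinder $\sup J^s_{-l}\ge1/\ep$.
The cylinders $[w^-]$ partition $\Sigma$, and $J^s_{-l}\asymp1/\ep$ on each of them.
By the Gibbs property,
\[
V_m(\pi\omega,\ep)\asymp\ep\,\nu[w^-]\nu[w^+]\,,\qquad\nu([w^-]\cap[w^+])\asymp\nu[w^-]\nu[w^+]\,.
\]
Let $t(q)$ be the unique solution of $P(q\varphi-t\ln J^s_1)=0$.
Let $\nu_-$ and $\nu_+$ be the Gibbs measures of $q\varphi-t(q)\ln J^s_1$ and of $q\varphi$.
Then $\nu[w^-]^q\asymp\ep^{t(q)}\nu_-[w^-]$ and $\nu[w^+]^q\asymp e^{mP(q\varphi)}\nu_+[w^+]$.
Summing over the pairs of words that share the symbol $\omega_0=i$, we find
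\[
\int V_m^{q-1}\,d\mu\asymp\ep^{q-1+t(q)}e^{mP(q\varphi)}\sum_i\nu_-[i]\,\nu_+[i]\,.
\]
For $q\ne1$, this is Eq.~(\ref{GP}) with an $O(1)$ error and with
\[
\cD_q=1+\frac{t(q)}{q-1}\,,\qquad\cK_q=\frac{P(q\varphi)}{1-q}\,.
\]
The functions $t(q)$ and $-P(q\varphi)$ are analytic, have positive derivative, and vanish at $q=1$.
So $\cD_q$ and $\cK_q$ are positive and extend continuously to $q=1$.
Monotonicity of $\langle\cdot\rangle_q$ in $q$ then gives Eq.~(\ref{GP}) at $q=1$.
Theorem~\ref{thm:all}(b) now yields Eq.~(\ref{main}).

\textit{Condition (E1) in part (c).}
Let $z=z_+$; the minimum is treated in the same way.
The attractor contains $W^u(z)$, so $df$ vanishes on $E^u(z)$ and hence not on $E^s(z)$.
Near $z$, the set $\sA\cap W^s_{\rm loc}(z)$ must lie on the side where $f$ decreases.
Thus $z$ is a boundary point, and $z\in W^u(\zeta)$ for a boundary periodic point $\zeta$.

For $y\in\sA$ near $z$, the leaf $W^u_{\rm loc}(y)$ meets $W^s_{\rm loc}(z)$ in a point of $\sA$, and it does not cross $W^u_{\rm loc}(z)$.
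So $y$ lies either on $W^u_{\rm loc}(z)$ or on its decreasing side.
In the coordinates based at $z$, we have $f(\bar y)-f(y)\asymp v$ and $1-f(\bar y)\asymp u^2$.
Therefore
\[
R(z;c\sqrt s,cs)\subset U_+(s)\subset R(z;C\sqrt s,Cs)\,.
\]
The backward orbit of $z$ approaches the orbit of $\zeta$ exponentially fast.
If $\zeta$ has period $n_0$, bounded distortion gives $J^u_{-l}(z)\asymp|\Lambda_u|^{-l/n_0}$ and $J^s_{-l}(z)\asymp|\Lambda_s|^{-l/n_0}$.
Equation~(\ref{rectangle}) now gives $\mu(U_+(s))\asymp s^{\alpha(\zeta)}$.

Local unstable manifolds vary continuously in the $C^2$ topology, so $f$ is uniformly convex along those near $z_-$.
The set $\{s\le f<s+t\}$ therefore meets each of them in length at most $C\sqrt t$.
The conditional measures of $\mu$ on these leaves have uniformly bounded densities.
This completes (E1), with $\eta=\frac12$.

\textit{Conditions (E2) and (E3) in part (c).}
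Let $z,z'\in\{z_+,z_-\}$ be the extremal points in $U$ and $U'$.
By the inclusions above, there are $l,n,n'$ such that $U\subset B_{l,n}(z,\delta)$ and $U'\subset B_{0,n'}(z',\delta)$, with
\[
J^u_n(z)\asymp J^u_{n'}(z')\asymp s^{-1/2}\,,\qquad\mu(U)\asymp\sqrt s\,J^u_{-l}(z)\,.
\]
Suppose first that $j\le n$ and that $x\in U\cap T^{-j}U'$.
The whole intersection then lies in $B_{l,j+n'}(x,2\delta)$.
By Eqs.~(\ref{gibbs}) and (\ref{distortion}), its measure is at most
\[
\frac{CJ^u_{-l}(x)}{J^u_j(x)\,J^u_{n'}(T^jx)}\le\frac{C\mu(U)}{J^u_j(x)}\le C\theta^j\mu(U)\,.
\]
If $j>n$, choose a maximal set $\{x_i\}\subset\sA$ that is $\delta$-separated over the times $0,\dots,j-n$.
The sets $B_{0,j-n}(x_i,\delta)$ cover $\sA$, and those of radius $\delta/2$ are disjoint.
Hence $\sum_i1/J^u_{j-n}(x_i)\le C$.
Each non-empty set $U\cap T^{-n}B_{0,j-n}(x_i,\delta)\cap T^{-j}U'$ lies in $B_{l,j+n'}(x,2\delta)$ for any of its points $x$.
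Its measure is thus at most $C\sqrt s\,\mu(U)/J^u_{j-n}(x_i)$.
Summing over $i$ completes (E2).

If (E3) failed, some $T^j$ would fix or exchange $z_+$ and $z_-$, and these points would be periodic.

\textit{Openness, and stability of $\gamma$.}
Let $\tilde f$ be $C^2$-close to a non-degenerate $f$.
Its maximum points on $\sA$ are close to $z_+$.
There, the derivative of $\tilde f$ along stable leaves has the same sign as that of $f$, so $\tilde f(\bar y)>\tilde f(y)$ unless $y=\bar y$.
The maximum points therefore lie on $W^u_{\rm loc}(z_+)$, along which $\tilde f$ has negative second derivative near $z_+$.
So the maximum is unique and non-degenerate, and it lies on the same manifold $W^u(\zeta_+)$.
It differs from $\zeta_+$, which is the only periodic point of that manifold.
The same argument applies to the minimum.
This proves openness in (b) and the last claim of (c).

\textit{Density.}
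Approximate a given observable by a Morse function.
Since $\sA$ is nowhere dense, composing with a diffeomorphism close to the identity moves the finitely many critical points off $\sA$.
A further small perturbation makes $df$ non-zero on $E^u$ at the finitely many boundary periodic points.
Choose a maximum point $z_+$ and a minimum point $z_-$ of $f$ on $\sA$.
As above, both are boundary points at which $df$ vanishes on $E^u$, so neither is periodic.
Finally, add a small positive multiple of a smooth function that has a unique non-degenerate global maximum at $z_+$ and a unique non-degenerate global minimum at $z_-$.
The resulting observable is non-degenerate.

\end{document}
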